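\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bF}{\mathbb{F}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Internal waves with non-parallel vorticities]{Rigidity of three-dimensional internal waves with non-parallel constant vorticities}
\author{Claude}
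\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the steady three-dimensional flows of two immiscible fluids in a channel whose velocity is bounded and whose vorticity is a nonzero constant vector in each layer. Chen, Fan, Walsh, and Wheeler treated parallel vorticities and left the general case open. We prove that every such flow is invariant under translations in some horizontal direction. If the vorticities are neither parallel nor orthogonal, then the interface is flat and both layers are in shear flow. If they are orthogonal, there is exactly one further possibility: one layer carries a two-dimensional wave, and the other flows along its crests. Waves of this kind exist for all densities, which disproves a conjecture of those authors. We assume nothing about periodicity, decay, stagnation points, or the sign of the pressure gradient.
\end{abstract}

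\maketitle

\section{Introduction}

A current that varies linearly with depth has constant vorticity, and it is the simplest setting in which waves interact with shear. In two dimensions such currents carry a great variety of steady waves; see \cite{CS,CV,Wahlen09} and the survey \cite{survey}. In three dimensions the same assumption is very restrictive, because the velocity cannot vary in the direction of a constant vorticity vector. For a single fluid with a free surface, Constantin and Kartashova \cite{CK} and Constantin \cite{Constantin} used this to show that wave trains with nonzero constant vorticity are two dimensional. Wahl\'en \cite{Wahlen14} removed the periodicity assumption, and Martin \cite{Martin18} considered time-dependent flows. Accordingly, the constructions of three-dimensional rotational waves in \cite{LSW,SVW,Seth} all have non-constant vorticity.

With two superposed fluids, each layer has its own vorticity vector and hence its own preferred direction. Chen, Fan, Walsh, and Wheeler \cite{CFWW} showed that both vectors are horizontal, and they classified the bounded steady flows for which the two are parallel. The time-dependent results of Martin \cite{Martin23} also concern parallel vorticities. Non-parallel ones are allowed in \cite{MartinBeta}, but that paper is set in the $\beta$-plane, and its argument rests on the variation of the Coriolis parameter. For the Euler equations themselves, the non-parallel case is posed as an open problem in \cite[Section 4]{CFWW}. It is conjectured there that orthogonal vorticities admit nothing beyond shear flows with a flat interface.

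In this paper we settle the problem. The conjectured rigidity holds at every oblique angle. It fails at a right angle, and we determine all of the exceptions.

\subsection{Formulation}
We work in a frame moving with the wave, with coordinates $(x,y,z)$ and upward unit vector $\be_z$. Two fluids with constant densities $\rho_1,\rho_2>0$ occupy the layers
\[
\Omega_1:=\{-h_1<z<\eta(x,y)\},\qquad \Omega_2:=\{\eta(x,y)<z<h_2\},
\]
where $\eta\in C^1(\R^2)$ and $-h_1<\inf\eta\le\sup\eta<h_2$. The velocities $\bu_i$ and pressures $P_i$ are of class $C^1(\overline{\Omega_i})$ and satisfy
\begin{subequations}\label{problem}
\begin{alignat}{2}
\rho_i(\bu_i\cdot\nabla)\bu_i+\nabla P_i+\rho_i g\be_z&=0,\quad \nabla\cdot\bu_i=0&\qquad&\text{in }\Omega_i,\label{euler}\\
\bu_i\cdot(-\eta_x,-\eta_y,1)&=0&&\text{on }z=\eta,\label{kinematic}\\
P_1&=P_2&&\text{on }z=\eta,\label{dynamic}\\
\bu_i\cdot\be_z&=0&&\text{on the walls }z=-h_1,\ z=h_2.\label{walls}
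\end{alignat}
\end{subequations}
The vorticities are $\bom_i:=\nabla\times\bu_i$. We allow $g$ to be any real number. A reflection in $z$ then exchanges the layers, so every statement about one layer has a counterpart for the other.

Two families of solutions with horizontal constant vorticities will appear. A \emph{flat shear flow} has $\eta$ constant and $\bu_i=\boldsymbol{U}_i+z\,\bom_i\times\be_z$, where the $\boldsymbol U_i$ are constant horizontal vectors.

The second family comes from the planar one-layer problem with reduced gravity $g':=g(\rho_1-\rho_2)/\rho_1$:
\begin{equation}\label{onelayer}
\left\{\begin{aligned}
\Delta\psi&=\beta&&\text{for }-h_1<z<\eta(x),\\
\psi&=0&&\text{on }z=-h_1,\\
\psi\ \text{ and }\ \tfrac12|\nabla\psi|^2+g'\eta&\ \text{ are constant}&&\text{on }z=\eta(x).
\end{aligned}\right.
\end{equation}
Given a solution with $\beta\neq0$ and $\eta$ non-constant, and given constants $V$, $b_0$ and $b_1\ne0$, put
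\begin{equation}\label{crossed}
\bu_1=(\psi_z,V,-\psi_x),\qquad \bu_2=(0,b_0+b_1z,0).
\end{equation}
With $P_1$ given by Bernoulli's law and $P_2$ hydrostatic, this solves \eqref{problem}. The vorticities $\bom_1=(0,\beta,0)$ and $\bom_2=(-b_1,0,0)$ are orthogonal, and the upper fluid moves along the crests of the wave. We call a solution a \emph{crossed wave} if it takes this form after a rotation about the $z$-axis and possibly an exchange of the layers.

\subsection{Main results}

\begin{theorem}[Rigidity]\label{thm rigidity}
Every solution of \eqref{problem} for which
\begin{enumerate}[label=\rm(\roman*)]
\item $\bom_1$ and $\bom_2$ are nonzero constant vectors, and
\item $\bu_1$ and $\bu_2$ are bounded,
\end{enumerate}
is invariant under translations in some horizontal direction. More precisely, $\bom_1$ and $\bom_2$ are horizontal, and the following statements hold.
\begin{enumerate}[label=\rm(\alph*)]
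\item If they are neither parallel nor orthogonal, the solution is a flat shear flow.
\item If they are orthogonal, the solution is a flat shear flow or a crossed wave.
\item If they are parallel, say to the $y$-axis, then either the solution is independent of $y$, or $\rho_1=\rho_2$, $\eta=\eta(y)$, and $\bu_i=(U_i+\beta_iz,0,0)$ for constants $U_i,\beta_i$.
\end{enumerate}
\end{theorem}

The fact that the vorticities are horizontal is \cite[Theorem 1.1]{CFWW}. Part (c) is \cite[Theorem 1.2]{CFWW}, which we quote and do not reprove. Parts (a) and (b) are new. The second alternative in (b) really occurs.

\begin{theorem}[Crossed waves]\label{thm existence}
Let $\kappa>0$ and $\beta\ne0$ satisfy $\beta^2+4g'\kappa\coth(\kappa h_1)>0$. Then there is a curve of small-amplitude crossed waves with period $2\pi/\kappa$ in $x$ and $\bom_1=(0,\beta,0)$.
\end{theorem}

The inequality always holds when $g'\geq 0$, and it holds for large $|\beta|$ otherwise. Thus the conjecture in \cite{CFWW} fails both for equal and for distinct densities. Theorem~\ref{thm rigidity} does not cover the case of one irrotational layer, for which we have only a partial result; see Section~\ref{sec discussion}.

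We now outline the proof of Theorem~\ref{thm rigidity}. The flow in each layer is described by a holomorphic function $f_i$ on a vertical plane. In the parallel case the two planes coincide, and the method of \cite{Wahlen14,CFWW} compares the pressures there. In our case there is no common plane. Instead we regard the conditions on the interface as an overdetermined system for $f_1$ and $f_2$. A count of transcendence degrees shows that, if the interface is genuinely three dimensional, then each $f_i'$ solves a first-order algebraic differential equation. Consequently the far field of each layer is periodic or asymptotically a shear flow.

The rest of the argument is global. If a fluid has a nonzero velocity component along its vorticity, then the cross-sections of the interface are transported by the planar flow. We show that the shear must overturn them, much as solutions of Burgers' equation break. If neither fluid has such a component, let $c$ be the cosine of the angle between the vorticities. When $c\ne0$, a far-field period $L$ in one layer produces a far-field period $|c|L$ in the other, and iterating gives a contradiction. When $c=0$, a pointwise identity suffices.

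\section{Dimension reduction for the velocity}\label{sec reduction}

Throughout Sections~\ref{sec reduction}--\ref{sec rigidity} we assume (i) and (ii).

\subsection{Planar flows}
The first lemma is from \cite{Wahlen14,CFWW}. We include its short proof.

\begin{lemma}\label{lem planar}
Each $\bom_i$ is horizontal. Write $\bom_i=\beta_i\bn_i$ with $|\bn_i|=1$, and let $\be_i:=\bn_i\times\be_z$. Then
\[
\bu_i=a_i\be_i+V_i\bn_i+w_i\be_z,
\]
where $V_i$ is constant and $a_i,w_i$ depend only on $z$ and on the coordinate in the direction $\be_i$.
\end{lemma}

\begin{proof}
The components of $\bu_1$ are harmonic, and the curl of \eqref{euler} gives $(\bom_1\cdot\nabla)\bu_1=0$. Suppose $\bom_1$ is not horizontal. By \eqref{walls}, the vertical velocity then vanishes in the slab $-h_1<z<\inf\eta$, so $\partial_z\bu_1$ is constant there. On a horizontal plane in this slab $\bu_1$ is therefore a bounded harmonic function of $(x,y)$, and hence constant. This gives $\bom_1\cdot\be_z=0$, a contradiction.

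Thus $\bu_1$ is invariant in the direction $\bn_1$ in the slab, and by analytic continuation along vertical lines it is so throughout $\Omega_1$. The $\be_1$ and $\be_z$ components of the curl give $\nabla V_1=0$.
\end{proof}

Let $s:=\be_1\cdot(x,y,0)$ and $t:=\be_2\cdot(x,y,0)$. Let $\tilde\Omega_1$ be the projection of $\Omega_1$ to the $(s,z)$-plane, and $\tilde\Omega_2$ that of $\Omega_2$ to the $(t,z)$-plane. We describe the lower layer and omit the index. Put $\zeta:=s+i(z+h_1)$. (In the upper layer, $\zeta:=t+i(z-h_2)$.) Since $a_s+w_z=0$ and $a_z-w_s=\beta$, there is a bounded holomorphic function $f$ with
\begin{equation}\label{planar}
\begin{gathered}
a-iw=f(\zeta)+\beta\im\zeta,\qquad \psi:=\im\int_0^\zeta f+\tfrac12\beta(\im\zeta)^2,\\
P=C-\rho\left(\tfrac12(a^2+w^2)-\beta\psi+gz\right).
\end{gathered}
\end{equation}
Here $(a,w)=(\psi_z,-\psi_s)$, and the last formula is Bernoulli's law. The function $f$ is real on the real axis, where it is the velocity along the wall. We extend it across the wall by reflection.

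Call an open subset of the channel \emph{admissible} if it contains a strip along the wall and, with each of its points, the vertical segment joining that point to the wall. Admissible sets are connected, and the intersection of two of them is admissible. A \emph{planar flow} is a bounded holomorphic function $f$ on an admissible set that is real on the wall. Its velocity, stream function and pressure are defined by \eqref{planar}, with the constants $\rho,\beta,C$ of the layer. Constant functions $f$ are the shear flows, and for these $P+\rho gz$ is constant. Since $\beta\neq0$, the component $a$ never vanishes identically, while $w\equiv0$ only for shear flows.

\begin{lemma}\label{lem pressure}
Let $f,\hat f$ be planar flows in the same layer, with pressures $P,\hat P$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $P_s$ vanishes on an open set, or if $(a\partial_s+w\partial_z)(P+\mu z)$ does for some constant $\mu$, then $f$ is constant.
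\item If $P=\hat P$ on an open set, then $f=\hat f$ or both are constant.
\end{enumerate}
\end{lemma}

\begin{proof}
By analyticity these identities hold up to the wall. There $a=f$, $w=0$, and $P+\frac12\rho f^2$ is constant. This proves (a), and in (b) it gives $\hat f=\pm f$. If $\hat f=-f$, then
\[
0=\hat P-P=2\rho\beta\Big(\im\zeta\,\re f-\im\int_0^\zeta f\Big).
\]
Taking the Laplacian gives $\im f'=0$. So $f$ is affine, and being bounded it is constant.
\end{proof}

Let $f$ be a planar flow on $D$, and let $s_n\in\R$. By Montel's theorem, a subsequence of $f(\,\cdot+s_n)$ converges near the wall. By Vitali's theorem, it then converges locally uniformly on the admissible set of points having a neighborhood that lies in $D-(s_n,0)$ for all large $n$. The limit $f^\infty$ is a planar flow on this set, and the velocities, stream functions and pressures converge with all their derivatives. If $|s_n|\to\infty$, we call $f^\infty$ a \emph{limit flow} of $f$. The set of limit flows of $f$ is compact for locally uniform convergence on $\R$, and it contains the limit flows of its members.

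\subsection{Equations on the interface}
From now on $\bom_1$ and $\bom_2$ are not parallel. Then $(s,t)$ are coordinates on the horizontal plane, and $c:=\be_1\cdot\be_2\in(-1,1)$. We write
\[
p:=\eta_s,\qquad q:=\eta_t,\qquad k_1:=V_1\,\bn_1\cdot\be_2,\qquad k_2:=V_2\,\bn_2\cdot\be_1.
\]
Restricted to the interface, $a_i$ and $w_i$ are $C^1$ functions of $(s,t)$. The horizontal velocities there are the bounded $C^1$ vector fields
\[
X_1=a_1\partial_s+(ca_1+k_1)\partial_t,\qquad X_2=(ca_2+k_2)\partial_s+a_2\partial_t,
\]
and \eqref{kinematic} reads $w_i=X_i\eta$. The restrictions $\Psi_i$ of the stream functions satisfy
\begin{equation}\label{dPsi}
\begin{aligned}
d\Psi_1&=a_1\,d\eta-w_1\,ds=q\big(a_1\,dt-(ca_1+k_1)\,ds\big),\\
d\Psi_2&=a_2\,d\eta-w_2\,dt=p\big(a_2\,ds-(ca_2+k_2)\,dt\big).
\end{aligned}
\end{equation}
In particular $X_i\Psi_i=0$, and $qX_1$ and $pX_2$ are divergence free. Note also that $(s,\eta)\in\tilde\Omega_1$ wherever $q\ne0$, and $(t,\eta)\in\tilde\Omega_2$ wherever $p\neq0$.

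\begin{lemma}\label{lem cylinder}
If $pq\equiv0$, then the solution is a flat shear flow or a crossed wave.
\end{lemma}

\begin{proof}
Near a point where $p\neq0$, the function $\eta$ is independent of $t$, and hence so is $p$. By continuity, $p\neq0$ on the whole line $s=\text{const}$ through that point. Likewise, if $q\not\equiv0$, then $q\neq0$ on a whole line $t=\text{const}$. Two such lines would meet. So, after exchanging the layers if necessary, $\eta=\eta(s)$.

If $\eta$ is constant, then each $w_i$ is a bounded harmonic function in a strip that vanishes on the boundary. Thus $w_i\equiv0$, and we have a flat shear flow.

Otherwise \eqref{dynamic} shows that $P_2(t,z)$ is independent of $t$ for $z$ in an interval, so $f_2$ is constant by Lemma~\ref{lem pressure}. The kinematic condition becomes $(ca_2+k_2)p=0$. Since $a_2$ is now a non-constant affine function of $z$, this forces $c=k_2=0$. Finally, $\Psi_1$ is constant by \eqref{dPsi}, and \eqref{dynamic} is the Bernoulli condition in \eqref{onelayer}.
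\end{proof}

It remains to show that $pq\equiv0$. \emph{From here to the end of Section~\ref{sec rigidity}, we assume for contradiction that $pq\not\equiv0$.} Set
\[
J:=(\partial_zP_2-\partial_zP_1)|_{z=\eta},\qquad N:=a_1a_2-(ca_1+k_1)(ca_2+k_2).
\]

\begin{lemma}\label{lem O}
There is a nonempty connected open set $\cO\subset\R^2$ on which $\eta$ is real analytic, none of $p,q,J,a_1,a_2,N$ vanishes, and
\begin{equation}\label{accel}
\rho_1X_1a_1=-Jp,\qquad \rho_2X_2a_2=Jq.
\end{equation}
\end{lemma}

\begin{proof}
Start with a disc $\cO$ on which $pq\neq0$. Differentiating \eqref{dynamic} gives $\partial_sP_1=Jp$ and $\partial_tP_2=-Jq$, which by \eqref{euler} is \eqref{accel}.

Suppose $J\equiv0$ on $\cO$. Then both $f_i$ are constant by Lemma~\ref{lem pressure}, so $X_1\eta=X_2\eta=0$, and hence $N=0$ on $\cO$. But $N$ is then a quadratic polynomial in $\eta$ with leading coefficient $(1-c^2)\beta_1\beta_2\neq0$, and $\eta$ is not constant. This is a contradiction.

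We may therefore shrink $\cO$ so that $J\neq0$. The implicit function theorem, applied to $P_1(s,z)=P_2(t,z)$, shows that $\eta$ is analytic. By \eqref{accel} the $a_i$ are not constant, so we may also assume $a_1a_2\neq0$.

It remains to exclude $N\equiv0$. In that case $X_1=\mu X_2$ with $\mu\neq0$, and after shrinking $\cO$,
\[
a_2=R(a_1),\qquad R(a):=\frac{k_2(ca+k_1)}{(1-c^2)a-ck_1}.
\]
The function $R$ is not constant and has a finite pole, so $R''$ has no zeros. Since $qX_1$ and $pX_2$ are both divergence free, $X_2(q\mu/p)=0$. On the other hand, \eqref{accel} gives $\rho_1qX_1a_1+\rho_2pX_2a_2=0$, that is, $q\mu/p=-\rho_2R'(a_1)/\rho_1$. Hence $X_2a_1=0$, and so $X_1a_1=0$. This contradicts \eqref{accel}.
\end{proof}

\section{A differential equation for the wall velocity}\label{sec algebra}

The goal of this section is the following description of the far field.

\begin{proposition}\label{prop far field}
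Let $f^\infty$ be a limit flow of $f_1$ or $f_2$. Then either $f^\infty$ is periodic, or all of its limit flows are constant.
\end{proposition}

Constant functions count as periodic. The proof uses the classical method of differentiating an overdetermined system until it closes. We phrase it in terms of transcendence degree, so that degenerate solutions are handled along with generic ones.

We work in the field of quotients of complex-valued real-analytic functions on $\cO$. Evaluating everything on the interface, let
\begin{align*}
W&:=(a_1-iw_1,\ a_1+iw_1,\ a_2-iw_2,\ a_2+iw_2),\\
\phi&:=(f_1',\overline{f_1'},f_2',\overline{f_2'}),\qquad \phi':=(f_1'',\overline{f_1''},f_2'',\overline{f_2''}),
\end{align*}
and define the subfields
\[
\bF_0:=\C(W),\qquad \bF_1:=\bF_0(\phi),\qquad \bF_2:=\bF_1(\phi').
\]
Since $N\ne0$, the equations $X_i\eta=w_i$ can be solved for $p$ and $q$. Thus $\bF_0=\C(a_1,a_2,p,q)$.

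\begin{lemma}\label{lem trdeg}
The transcendence degree of $\bF_2$ over $\C$ is at most $4$.
\end{lemma}

\begin{proof}
Consider the one-forms
\[
\ell_1,\ell_2:=ds\pm i\,d\eta,\qquad \ell_3,\ell_4:=dt\pm i\,d\eta.
\]
They are pairwise linearly independent, because $p$ and $q$ are real and nonzero. By \eqref{planar},
\begin{equation}\label{dW}
dW_j=\phi_j\ell_j+\beta\,d\eta,\qquad d\phi_j=\phi_j'\ell_j,
\end{equation}
where $\beta=\beta_1$ for $j=1,2$ and $\beta=\beta_2$ for $j=3,4$. In particular, derivatives of elements of $\bF_0$ lie in $\bF_1$. Put $E:=\frac12\rho_1W_1W_2-\frac12\rho_2W_3W_4$. Differentiating \eqref{dynamic} and using \eqref{planar} gives
\begin{equation}\label{dE}
dE=\rho_1\beta_1\,d\Psi_1-\rho_2\beta_2\,d\Psi_2-(\rho_1-\rho_2)g\,d\eta.
\end{equation}
By \eqref{dPsi}, the right-hand side has coefficients in $\bF_0$. We consider two cases.

\smallskip
\textbf{Case 1: $\trdeg\bF_0\le3$.} The gradients at $W$ of the polynomials that vanish at $W$ span a subspace of $\bF_0^4$ of dimension $4-\trdeg\bF_0$. We claim that it contains a vector $r$ that is not a multiple of $\nabla E=(\partial E/\partial W_j)_j$.

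If not, then $\trdeg\bF_0=3$ and $\nabla E$ belongs to this subspace, so $dE=0$ and $E$ equals a constant $E_0$. Evaluating \eqref{dE} on $X_1$ then gives
\[
\rho_2\beta_2\big(a_2w_1-(ca_1+k_1)w_2\big)+(\rho_1-\rho_2)gw_1=0.
\]
The left-hand side is a quadratic polynomial that is not a multiple of the irreducible polynomial $E-E_0$. Hence $\trdeg\bF_0\le2$, a contradiction. This proves the claim.

We have $\sum r_j\,dW_j=0$. Write $E_j:=\partial E/\partial W_j\neq0$ and $r_j=\nu_jE_j$, so that the $\nu_j$ are not all equal. By \eqref{dW} and \eqref{dE}, the forms
\[
\sum E_j\phi_j\ell_j\qquad\text{and}\qquad\sum\nu_jE_j\phi_j\ell_j
\]
have coefficients in $\bF_0$. Differentiating, the quadratic forms
\[
\sum E_j\phi_j'\ell_j^2\qquad\text{and}\qquad\sum\nu_jE_j\phi_j'\ell_j^2
\]
have coefficients in $\bF_1$. We regard these as linear systems for $\phi$ and for $\phi'$.

The solutions of $\sum x_j\ell_j=0$ form a plane. For any three indices, this plane contains a vector supported exactly on those indices, and it is unique up to scaling. If the whole plane also solved $\sum\nu_jx_j\ell_j=0$, then any three of the $\nu_j$ would be equal. So the first system has a kernel of dimension at most one, and $\trdeg\bF_1\le\trdeg\bF_0+1\le4$.

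Any three of the squares $\ell_j^2$ are linearly independent. Hence the solutions of $\sum x_j\ell_j^2=0$ form a line, spanned by a vector with no zero entry. That vector does not solve $\sum\nu_jx_j\ell_j^2=0$. So the second system has trivial kernel, and $\bF_2=\bF_1$.

\smallskip
\textbf{Case 2: $\trdeg\bF_0=4$.} Now the entries of $\bv:=(a_1,a_2,p,q)$ are algebraically independent. The field $\bF_1$ is generated over $\bF_0$ by the seven quantities
\[
\partial_sa_1,\quad\partial_ta_1,\quad\partial_sa_2,\quad\partial_ta_2,\quad\eta_{ss},\quad\eta_{st},\quad\eta_{tt}.
\]
They satisfy six linear equations over $\bF_0$. Two are the components of \eqref{dE}. The other four express incompressibility and constant vorticity:
\begin{equation}\label{four}
\begin{aligned}
\partial_s(qa_1)+\partial_t\big(q(ca_1+k_1)\big)&=0,&\qquad\partial_ta_1-q\,\partial_sw_1+p\,\partial_tw_1&=\beta_1q,\\
\partial_t(pa_2)+\partial_s\big(p(ca_2+k_2)\big)&=0,&\partial_sa_2-p\,\partial_tw_2+q\,\partial_sw_2&=\beta_2p.
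\end{aligned}
\end{equation}
Here $\partial_s,\partial_t$ are derivatives along the interface, and $w_i=X_i\eta$ is a polynomial in $\bv$. The associated homogeneous system is obtained by replacing the right-hand sides of \eqref{dE} and \eqref{four} by zero. A solution of it assigns values $Y_s$ and $Y_t$ to $\partial_s\bv$ and $\partial_t\bv$, which we view as rational vector fields on the space of $\bv$. We claim that
\begin{equation}\label{claim}
\text{the system has rank six, and a nonzero solution satisfies }Y_s\wedge Y_t\wedge[Y_s,Y_t]\ne0.
\end{equation}

Assume this for the moment. Then for $\alpha=s,t$,
\[
\partial_\alpha\bv=Y^0_\alpha(\bv)+\tau Y_\alpha(\bv),
\]
where the $Y_\alpha^0$ are rational and $\bF_1=\bF_0(\tau)$. Equality of the mixed derivatives of $\bv$ gives
\[
[Y_s^0+\tau Y_s,\,Y_t^0+\tau Y_t]+\tau_sY_t-\tau_tY_s=0,
\]
where $\tau$ is held fixed in the bracket. Taking the wedge product with $Y_s\wedge Y_t$ yields polynomial equations for $\tau$ over $\bF_0$. By \eqref{claim}, one of them has a nonzero coefficient of $\tau^2$. So $\tau$ is algebraic over $\bF_0$. Differentiating its minimal polynomial shows that $\tau_s,\tau_t\in\bF_1$. Hence $\bF_2=\bF_1$, and this field has transcendence degree $4$.

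It remains to prove \eqref{claim}, and it is enough to do so at one point $\bv$. The property is open in $(\bv,k_1,k_2)$, and it is unchanged when $a_1,a_2,k_1,k_2$ are multiplied by a common positive number. We may therefore assume that $k_1=k_2=0$. Put
\[
D_1:=\partial_s+c\partial_t,\qquad D_2:=c\partial_s+\partial_t,\qquad m_1:=p+cq,\qquad m_2:=q+cp,
\]
so that $w_i=a_im_i$, and let
\[
A_i:=\rho_ia_i^2,\qquad K_i:=\tfrac12A_i(1+m_i^2),\qquad \Pi_i:=\rho_ia_iD_iw_i,\qquad \Pi:=\Pi_1-\Pi_2.
\]
Take $pq\,a_1a_2\neq0$. The homogeneous equations in the second column of \eqref{four} say that $\partial_tK_1=q\Pi_1$ and $\partial_sK_2=p\Pi_2$. Since $D_iK_i=\frac12D_iA_i+m_i\Pi_i$, it follows that
\[
dK_1=\Pi_1\,d\eta+\tfrac12(D_1A_1)\,ds,\qquad dK_2=\Pi_2\,d\eta+\tfrac12(D_2A_2)\,dt.
\]
Thus $dE=dK_1-dK_2=0$ means that $D_1A_1=-2\Pi p$ and $D_2A_2=2\Pi q$. The first column of \eqref{four} reads $D_1(qa_1)=D_2(pa_2)=0$. Combining this with $\Pi_i=A_iD_im_i+\frac12m_iD_iA_i$, we obtain
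\begin{equation}\label{homog}
\begin{aligned}
dK_1&=\Pi_1\,d\eta-\Pi p\,ds,&\quad D_1p&=\frac{\Pi_1+\Pi p^2}{A_1},&\quad D_1q&=\frac{\Pi pq}{A_1},\\
dK_2&=\Pi_2\,d\eta+\Pi q\,dt,&D_2q&=\frac{\Pi_2-\Pi q^2}{A_2},&D_2p&=-\frac{\Pi pq}{A_2}.
\end{aligned}
\end{equation}
So a solution is determined by $(\Pi_1,\Pi_2)$. The condition $\partial_tp=\partial_sq$ becomes
\begin{equation}\label{symm}
c\left(\frac{\Pi_2}{A_2}-\frac{\Pi_1}{A_1}\right)=\Pi\left(\frac{pm_2}{A_1}+\frac{qm_1}{A_2}\right).
\end{equation}
At a generic point this is a nontrivial linear equation, so the rank is six. To compute the bracket we use $(K_1,K_2,p,q)$ as local coordinates.

If $c=0$, then \eqref{symm} gives $\Pi=0$, and we take $\Pi_1=\Pi_2=1$. Then
\[
Y_s=\Big(p,\,p,\,\frac{1+p^2}{2K_1},\,0\Big),\qquad Y_t=\Big(q,\,q,\,0,\,\frac{1+q^2}{2K_2}\Big).
\]
These are linearly independent, and both are annihilated by $dK_1-A_1p\,dp-A_2q\,dq$. On $[Y_s,Y_t]$ this form takes the value $pq(K_2^{-1}-K_1^{-1})$, which is generically nonzero.

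If $c\neq0$, we take $\Pi=1$. By \eqref{homog} and \eqref{symm}, the fields $Y_s,Y_t$ then extend smoothly to any point with $p=q=0$ and $A_1\neq A_2$. At such a point
\[
D_1p=D_2q=\frac1{A_1-A_2},\qquad D_1q=D_2p=0.
\]
Hence $Y_s$ and $Y_t$ are independent there, and $Y_tp=Y_sq=-c/((1-c^2)(A_1-A_2))\neq0$. Moreover $Y_sK_1=(\Pi_1-1)p$ and $Y_tK_1=\Pi_1q$ both vanish at the point, while
\[
[Y_s,Y_t]K_1=\Pi_1Y_sq-(\Pi_1-1)Y_tp=Y_tp\neq0.
\]
So \eqref{claim} holds at nearby points with $pq\neq0$.
\end{proof}

\begin{lemma}\label{lem ode}
For $f=f_1$ and for $f=f_2$, there is a nonzero real polynomial $Q$ such that $Q(\zeta,f'(\zeta),f''(\zeta))=0$ for all $\zeta\in\R$.
\end{lemma}

\begin{proof}
Take $f=f_1$, and suppose that $\zeta,f',f''$ are algebraically independent over $\C$. By Lemma~\ref{lem trdeg}, the five functions $W_2,\phi_1,\phi_1',\phi_2,\phi_2'$ satisfy a nontrivial polynomial relation. Since $q\neq0$, it holds for $\zeta$ in an open set. It therefore persists when $\bar\zeta$ is replaced by an independent variable $\omega$, and so it is a relation between
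\[
f(\omega)+\frac{\beta_1}{2i}(\zeta-\omega),\qquad f'(\zeta),\qquad f''(\zeta),\qquad f'(\omega),\qquad f''(\omega).
\]
For fixed $\omega$, the first three are algebraically independent functions of $\zeta$, because $\beta_1\neq0$. Expanding the relation in these three, we find that each coefficient is a polynomial in $f'(\omega),f''(\omega)$ that vanishes for all $\omega$. Each coefficient is then the zero polynomial, a contradiction.

So $\zeta,f',f''$ satisfy a nontrivial relation, which continues analytically to the real axis. We take its real or imaginary part.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop far field}]
Let $Q_\infty$ be the leading coefficient of $Q$ as a polynomial in $\zeta$. All derivatives of $f$ are bounded on $\R$. Dividing the equation in Lemma~\ref{lem ode} by the leading power of $s_n$ and passing to the limit, we find that $Y:=(f^\infty)'$ satisfies $Q_\infty(Y,Y')=0$ on $\R$. As $Y$ is analytic, we may replace $Q_\infty$ by one of its irreducible factors.

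If $Y$ converges at both $\pm\infty$, then both limits are $0$, because $f^\infty$ is bounded. In this case every limit flow of $f^\infty$ is constant.

Otherwise there is an interval of values, each of which $Y$ takes infinitely often. The polynomial $Q_\infty$ must then involve its second argument. So we can choose $Y_0$ in this interval for which $Q_\infty(Y_0,\,\cdot\,)$ is nonzero and has only simple roots. There are two distinct points at which $Y=Y_0$ and $Y'$ is the same root. Near these points $Y$ solves the same regular autonomous equation $Y'=H(Y)$, with the same initial value. By uniqueness and analyticity, $Y$ is periodic. Being bounded, so is $f^\infty$.
\end{proof}

\section{Rigidity of internal waves}\label{sec rigidity}

\subsection{Two kinematic obstructions}
Let $f$ be a planar flow on an admissible set $D$ in the lower layer. Let $\gamma=(S,Z)\colon\R\to D$ be a trajectory of $(a,w)$, with time variable $\theta$. If $(\xi,\chi)$ solves the linearized equations
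\begin{equation}\label{linearized}
\dot\xi=a_s\xi+a_z\chi,\qquad \dot\chi=w_s\xi+w_z\chi
\end{equation}
along $\gamma$, then $a\chi-w\xi=\nabla\psi\cdot(\xi,\chi)$ is constant. We call $\gamma$ \emph{ordered} if
\begin{enumerate}[label=\rm(O\arabic*)]
\item its $\delta$-neighborhood lies in $D$ for some $\delta>0$;
\item $\psi(\gamma)$ is a regular value of $\psi$; and
\item \eqref{linearized} has a solution with $\xi\geq0$ on $\R$ and $a\chi-w\xi\neq0$.
\end{enumerate}
Condition (O3) is the infinitesimal form of the statement that a curve transverse to the streamlines remains a graph as it is transported.

By (O3), $w$ has the same sign at all zeros of $a$ on $\gamma$. A simple closed curve is traversed in opposite vertical directions at its leftmost and rightmost points. Hence \emph{a trajectory satisfying {\rm(O3)} is not closed}. An ordered trajectory is thus a non-closed component of a regular level set, and it leaves every compact subset of $D$. By (O1), $|S(\theta)|\to\infty$ as $\theta\to\pm\infty$.

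\begin{lemma}\label{lem twist}
If $\gamma$ is ordered, then $f$ has a non-constant limit flow along some sequence $s_n=S(\theta_n)$ with $|\theta_n|\to\infty$.
\end{lemma}

\begin{proof}
Reversing time changes the signs of both $\beta$ and $a\chi-w\xi$. Reflecting $s$, and keeping $\xi\ge0$, changes only the sign of $\beta$. So we may assume that $\beta>0$ and $a\chi-w\xi=1$. Then
\begin{equation}\label{down}
w<0\quad\text{at every zero of $a$ on $\gamma$.}
\end{equation}

Suppose that all the limit flows in the statement are constant. By (O1) and Vitali's theorem, for large $|\theta|$ we have $a_z=\beta-\im f'\geq\beta/2$ on the vertical segment from the wall to $\gamma(\theta)$. At a zero of $a$ with $|\theta|$ large, it follows that $\dot a=a_zw<0$. So $a(\gamma(\theta))\neq0$ for all sufficiently large $|\theta|$. For such $\theta$, \eqref{linearized} gives
\[
\frac{d}{d\theta}\,\frac\xi a=\frac{a_z(a\chi-w\xi)}{a^2}=\frac{a_z}{a^2},
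\]
which is bounded below by a positive constant. Thus $\xi/a\to\pm\infty$ as $\theta\to\pm\infty$. Since $\xi\geq0$, we conclude that $a>0$ for $\theta\gg0$ and $a<0$ for $\theta\ll0$.

Consequently, for large $R$, the line $s=R$ meets $\gamma$ in exactly two points $\gamma(\theta_\pm)$, where $\theta_-<\theta_+$ and $\pm a(\gamma(\theta_\pm))>0$. Since $a_z>0$ between these points, $\gamma(\theta_+)$ is the higher one. Follow $\gamma$ from $\theta_-$ to $\theta_+$, and then return down the line $s=R$. This is a simple closed curve whose rightmost side is traversed downward. At its leftmost point, therefore, $a=0$ and $w>0$. This contradicts \eqref{down}.
\end{proof}

\begin{lemma}\label{lem periodic}
A periodic planar flow has at most countably many ordered trajectories.
\end{lemma}

\begin{proof}
Let $L$ be a period. The flow extends to the union of the translates of $D$ by multiples of $(L,0)$, and this creates no new critical values. Let $\gamma$ be ordered, with $\psi(\gamma)=\lambda_0$. By (O1) and (O2), it projects to a simple closed curve on the cylinder $(\R/L\mathbb Z)\times\R$. As $\gamma$ is not closed in the plane, this curve winds once around the cylinder. The nearby trajectories form an analytic family $\gamma(\theta,\lambda)$ with $\psi=\lambda$ and
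\begin{equation}\label{period}
\gamma(\theta+T(\lambda),\lambda)=\gamma(\theta,\lambda)\pm(L,0),
\end{equation}
where $T$ is analytic.

Normalize the solution in (O3) by $a\chi-w\xi=1$, so that $\xi$ has one sign. It differs from $\partial_\lambda\gamma$ by a constant multiple of $\dot\gamma$. Differentiating \eqref{period}, we find that
\[
\xi(\theta+jT)=\xi(\theta)-jT'(\lambda_0)\,a(\gamma(\theta))\qquad\text{for all }j\in\mathbb Z.
\]
Hence $T'(\lambda_0)=0$. The same holds for any nearby ordered trajectory. If we show that $T$ is not constant, then the ordered trajectories are isolated, and the lemma follows.

Suppose that $T\equiv T_0$. Each point between the wall and $\gamma$ lies vertically beneath a point of $\gamma$, so this region is contained in $D$. Its closure is invariant under the flow, and the time-$T_0$ map is analytic near that closure. By \eqref{period}, this map is the translation by $\pm(L,0)$ on an open subset. It is therefore that translation on the whole region, including the wall. In particular $f$ has no real zeros. The streamlines near the wall are then graphs, and on each of them $\int_0^Lds/|a|=T_0$. Now differentiate with respect to $\lambda$ at the wall, where $\partial_\lambda=a^{-1}\partial_z$ and $a_z=\beta$. This gives
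\[
0=-\beta\int_0^L|f|^{-3}\,ds,
\]
which is impossible.
\end{proof}

\subsection{Bands of streamlines}
Let $M$ be a bound for $|\nabla\psi_1|$. The next lemma uses only the kinematic condition in the lower layer and the assumption $q\not\equiv0$.

\begin{lemma}\label{lem band}
There exist an interval $I=[\lambda_0-2M\delta,\lambda_0+2M\delta]$ with $\delta>0$, a closed subset $B$ of the plane contained in $\tilde\Omega_1$, and a $C^1$ function $\cT$ on $B$, with the following properties. The value $\lambda_0$ is regular for $\psi_1$. The set $B$ is a union of complete trajectories, one on each level $\psi_1=\lambda\in I$, and its boundary consists of the two extreme ones. We have $\eta(s,\cT(s,z))=z$ on $B$. Moreover:
\begin{enumerate}[label=\rm(\alph*)]
\item If $k_1=0$, then $a_1\neq0$ on $B$, and $\cT=cs+G(\psi_1)$ for some $G\in C^1(I)$.
\item If $k_1\neq0$, then $\xi:=-\partial_z\cT/k_1$ has no zeros on $B$. Along each trajectory in $B$, it is the first component of a solution of \eqref{linearized} with $a\chi-w\xi=1$.
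\end{enumerate}
\end{lemma}

\begin{proof}
At the end we can always shrink $I$ so that its midpoint is a regular value, by Sard's theorem.

(a) By \eqref{dPsi}, $\Psi_1=F(t-cs)$ with $F'=a_1q\not\equiv0$. Choose a compact interval on which $F'\neq0$. Let $I$ be its image under $F$, and let $G$ be the inverse of $F$. For each $\lambda\in I$, the curve $z=\eta(s,cs+G(\lambda))$, $s\in\R$, is a streamline on which $a_1q\neq0$. We take $B$ to be the union of these curves.

(b) Choose a line $t-cs=\text{const}$ through a point where $q\neq0$. By \eqref{dPsi}, the derivative of $\Psi_1$ with respect to $s$ along any line of this family is $-k_1q$. So a segment of the chosen line can be parametrized by $\lambda=\Psi_1\in I$.

Since $X_1(t-cs)=k_1$, the flow of $X_1$ maps the lines of the family onto one another. It also preserves $\Psi_1$. Transport the segment for time $\theta$, lift it to the interface, and project to the $(s,z)$-plane. This defines a $C^1$ map $\gamma=(S,Z)$ of $(\theta,\lambda)\in\R\times I$, with
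\[
-k_1q\,S_\lambda=1.
\]
Thus $q\neq0$ at all of these points, and $S_\lambda$ has one sign. Each $\gamma(\,\cdot\,,\lambda)$ is a trajectory in $\tilde\Omega_1$. The derivative $\gamma_\lambda$ solves \eqref{linearized}, and $a_1Z_\lambda-w_1S_\lambda=1$. So (O3) holds, no trajectory is closed, and $\gamma$ is injective. The last identity also says that $\gamma$ preserves area.

The channel has finite height. Hence, for almost every $\lambda$, the trajectory spends a finite time in each set $|s|\leq R$. Its speed is bounded, so $S(\theta,\lambda)$ tends to $+\infty$ or to $-\infty$ at each end. Choose two such values of $\lambda$ that give the same pair of limits, and shrink $I$ to lie between them. As $S$ is monotone in $\lambda$, the map $\gamma$ is now proper. Its image $B$ is therefore closed. Let $\cT$ be the $t$-coordinate of the corresponding point of the interface. Then $\partial_z\cT=1/q=-k_1S_\lambda$.
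\end{proof}

Let $B_0\subset B$ be the union of the trajectories with $|\lambda-\lambda_0|\le M\delta$. Since $|\nabla\psi_1|\leq M$, the set $B$ contains the $\delta$-neighborhood of $B_0$. Likewise, $B_0$ contains the $\delta$-neighborhood of the central trajectory $\lambda=\lambda_0$.

Now suppose that $f_1(\,\cdot+s_n)\to f^\infty$, and that a point lies in $B_0-(s_n,0)$ for all large $n$. Consider the trajectories of the translated flows through this point. They converge to the trajectory of $f^\infty$ for as long as the latter exists, and they stay at distance at least $\delta$ from the complement of $B-(s_n,0)$. It follows that
\begin{equation}\label{limit traj}
\parbox{0.85\textwidth}{the trajectory of $f^\infty$ through the point is complete, and each compact subset of its $\delta$-neighborhood lies in $B-(s_n,0)$ for large $n$.}
\end{equation}
In particular, this trajectory satisfies (O1).

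\subsection{Flow along the vortex lines}

\begin{proposition}\label{prop k}
We have $k_1=k_2=0$.
\end{proposition}

\begin{proof}
By symmetry it suffices to rule out $k_1\neq0$. In that case the central trajectory $(S,Z)$ of $B$ is ordered. By Lemma~\ref{lem twist}, there is a non-constant limit flow $f^\infty$ along some sequence $s_n=S(\theta_n)$. We may assume that $Z(\theta_n)\to z_0$. Neither $a^\infty$ nor $w^\infty$ vanishes identically. So near $(0,z_0)$ there is a vertical segment $\{s_*\}\times I_*$ on which $a^\infty w^\infty\neq0$, and which lies in $B_0-(s_n,0)$ for large $n$.

\smallskip
\textbf{Step 1.} We claim that
\begin{equation}\label{spread}
|\partial_z\cT(s_n+s_*,z)|\to\infty\qquad\text{for almost every }z\in I_*.
\end{equation}
Suppose not. By Sard's theorem, there are then uncountably many $z\in I_*$ for which $\psi^\infty(s_*,z)$ is a regular value and the sequence in \eqref{spread} has a bounded subsequence. For such a $z$, consider the solutions of \eqref{linearized} given by Lemma~\ref{lem band}(b). Their values $\xi$ and $\chi=(1+w\xi)/a$ at the point $(s_n+s_*,z)$ converge along a subsequence. By \eqref{limit traj}, the trajectory of $f^\infty$ through $(s_*,z)$ is therefore ordered.

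These trajectories lie on distinct levels, so $f^\infty$ is not periodic by Lemma~\ref{lem periodic}. By Proposition~\ref{prop far field}, all of its limit flows are constant. This contradicts Lemma~\ref{lem twist}, applied to $f^\infty$, and \eqref{spread} follows.

\smallskip
\textbf{Step 2.} Fix $z_1$ in the interior of $I_*$. Since $\partial_z\cT$ has one sign, \eqref{spread} and Fatou's lemma show that the oscillation of $\cT(s_n+s_*,\,\cdot\,)$ on each subinterval of $I_*$ tends to infinity. We can thus choose $\varepsilon_n\to0$ so that this function maps $[z_1,z_1+\varepsilon_n]$ onto an interval whose length tends to infinity. Let $t_n$ be the midpoint of that interval. Then
\[
\eta(s_n+s_*,t_n+t)\to z_1\qquad\text{locally uniformly in }t\in\R.
\]

Let $z=Z_*(s)$, $|s-s_*|\le r$, be the streamline of $f^\infty$ through $(s_*,z_1)$. We take $r$ so small that $a^\infty w^\infty\neq0$ on it; in particular $Z_*$ is strictly monotone. Consider the integral curves of $X_1$ that issue from the points $(s_n+s_*,t_n+t)$. After translation by $s_n$, they project to streamlines that converge to the graph of $Z_*$. They cross the region $|s-s_n-s_*|\leq r$ in bounded time, during which their $t$-coordinate changes by a bounded amount. Therefore
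\[
\eta(s_n+s,t_n+t)\to Z_*(s)\qquad\text{locally uniformly for }|s-s_*|\le r,\ t\in\R.
\]

Along a subsequence, $f_2(\,\cdot+t_n)$ now converges on $\R\times(\min Z_*,h_2)$ to a planar flow. By \eqref{dynamic}, its pressure satisfies
\[
P_2^\infty(t,Z_*(s))=P_1^\infty(s,Z_*(s))\qquad\text{for }|s-s_*|<r,\ t\in\R.
\]
So $P_2^\infty$ is independent of $t$ on an open set. By Lemma~\ref{lem pressure}(a), $P_2^\infty+\rho_2gz$ is constant. Hence $P_1^\infty+\rho_2gz$ is constant on the graph of $Z_*$.

As $z_1$ was arbitrary, $(a^\infty\partial_s+w^\infty\partial_z)(P_1^\infty+\rho_2gz)$ vanishes on an open set. By Lemma~\ref{lem pressure}(a), $f^\infty$ is constant, a contradiction.
\end{proof}

\subsection{Conclusion of the proof}

\begin{lemma}\label{lem contraction}
Suppose $c\neq0$, and let $f^\infty$ be a limit flow of $f_1$ with period $L>0$. Then $f^\infty$ is not constant, and $f_2$ has a limit flow with period $|c|L$.
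\end{lemma}

\begin{proof}
By Proposition~\ref{prop k}, we are in case (a) of Lemma~\ref{lem band}. Let $f_1(\,\cdot+s_n)\to f^\infty$. After passing to a subsequence, the height of the central trajectory at $s=s_n$ converges to some $z_0$. Near $(0,z_0)$, choose a point on a regular level of $\psi^\infty$ that lies in $B_0-(s_n,0)$ for large $n$.

The trajectory of $f^\infty$ through this point satisfies \eqref{limit traj}. It is not closed, because $a^\infty$ does not change sign on it. As in the proof of Lemma~\ref{lem periodic}, it is therefore invariant under translation by $(L,0)$. Let $\mathbf x$ be a highest point of it, so that $\partial_s\psi^\infty(\mathbf x)=0$.

Near $\mathbf x$ and near $\mathbf x+(L,0)$, the maps
\[
\Phi_n(s,z):=\big(\cT(s+s_n,z)-cs_n,\,z\big)
\]
converge in $C^1$ to
\[
\Phi(s,z):=\big(cs+G(\psi^\infty(s,z)),\,z\big).
\]
The Jacobian of $\Phi$ at $\mathbf x$ is $c\neq0$, and $\Phi(s+L,z)=\Phi(s,z)+(cL,0)$. So there is an open disc $U$ about $\Phi(\mathbf x)$ such that $U$ and $U+(cL,0)$ lie in the image of $\Phi_n$ for large $n$. After translation by $(cs_n,0)$, these discs consist of projections of points of the interface. Being open, they lie in $\tilde\Omega_2$.

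Pass to a subsequence along which $f_2(\,\cdot+cs_n)$ converges to a limit flow $f_2^\infty$. By \eqref{dynamic},
\begin{equation}\label{transfer}
P_2^\infty\circ\Phi=P_1^\infty\qquad\text{near $\mathbf x$ and near $\mathbf x+(L,0)$}.
\end{equation}
Thus $P_2^\infty(t+cL,z)=P_2^\infty(t,z)$ on an open set. By Lemma~\ref{lem pressure}(b), $f_2^\infty$ has period $|c|L$.

Finally, suppose that $f^\infty$ is constant. Then $\psi^\infty$ and $P_1^\infty$ are independent of $s$. By \eqref{transfer}, $P_2^\infty$ is independent of $t$, so $f_2^\infty$ is constant and $w_2^\infty=0$. The kinematic condition for the upper fluid on the surface $t=\cT(s,z)$ is
\[
a_2=ca_2\,\partial_s\cT+w_2\,\partial_z\cT.
\]
In the limit it gives $(1-c^2)a_2^\infty=0$ on an open set, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm rigidity}]
The vorticities are horizontal by Lemma~\ref{lem planar}, and part (c) is \cite[Theorem 1.2]{CFWW}. For parts (a) and (b), by Lemma~\ref{lem cylinder} it suffices to derive a contradiction from $pq\not\equiv0$. Under that assumption, $k_1=k_2=0$ by Proposition~\ref{prop k}.

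Suppose first that $c=0$. Then $X_1=a_1\partial_s$ and $X_2=a_2\partial_t$, and \eqref{four} gives $\partial_s(qa_1)=\partial_t(pa_2)=0$ on $\cO$. Combined with \eqref{accel}, this yields
\[
\rho_1a_1^2\,\eta_{st}=Jpq=-\rho_2a_2^2\,\eta_{st}.
\]
Hence $\eta_{st}=0$ and $Jpq=0$, contrary to Lemma~\ref{lem O}.

Now suppose that $c\neq0$. By Lemma~\ref{lem contraction} and its counterpart for the upper layer, neither $f_1$ nor $f_2$ has a constant limit flow. By Proposition~\ref{prop far field}, all of their limit flows are then periodic. Let $L_i$ be the infimum of the positive periods of the limit flows of $f_i$. If $L_i$ were zero, compactness would produce a constant limit flow. So $0<L_i<\infty$. But Lemma~\ref{lem contraction} gives
\[
L_2\le|c|L_1\le c^2L_2,
\]
which is impossible because $|c|<1$.

Each of the solutions listed in (a)--(c) is invariant in a horizontal direction, so the proof is complete.
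\end{proof}

\section{Existence of crossed waves}

For $g'>0$, small periodic solutions of \eqref{onelayer} are well known \cite{CS,Wahlen09,CV}. The usual bifurcation argument does not depend on the sign of $g'$, as we now check.

\begin{proof}[Proof of Theorem~\ref{thm existence}]
Fix $\alpha\in(0,1)$. Let $\mathcal X^j$ be the space of even, $2\pi/\kappa$-periodic functions of class $C^{j,\alpha}$ with mean zero. For small $\eta\in\mathcal X^2$ and for $U\in\R$, let $\psi$ be the periodic solution of $\Delta\psi=\beta$ with $\psi=0$ on $z=-h_1$ and $\psi=Uh_1-\frac12\beta h_1^2$ on $z=\eta$. Let $\mathcal F(\eta,U)\in\mathcal X^1$ be the trace of $\frac12|\nabla\psi|^2+g'\eta$ on $z=\eta$, minus its mean.

The map $\mathcal F$ is smooth, and $\mathcal F(0,U)=0$. The derivative $D_\eta\mathcal F(0,U)$ multiplies $\cos kx$, for $k\in\kappa\mathbb N$, by
\[
g'+\beta U-U^2k\coth(kh_1).
\]
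For $U\neq0$ it is Fredholm of index zero. When $k=\kappa$, our hypothesis says that this quadratic polynomial in $U$ has two distinct real roots. Let $U_0$ be a nonzero one. Since $k\coth(kh_1)$ is strictly increasing, the kernel at $U_0$ is spanned by $\cos\kappa x$. The transversality condition holds because the root is simple.

The Crandall--Rabinowitz theorem \cite{CR} now gives a curve of solutions of \eqref{onelayer} with $\eta=\varepsilon\cos\kappa x+o(\varepsilon)$. Formula \eqref{crossed} turns them into crossed waves.
\end{proof}

\section{Discussion}\label{sec discussion}

\subsection*{Unbounded velocities}
Hypothesis (ii) cannot be dropped from Theorem~\ref{thm rigidity}. If $\rho_1=\rho_2$, then the rigid rotation $\bu_1=\bu_2=(-y,x,0)$ solves \eqref{problem} with any radially symmetric interface, and it has no translation symmetry.

\subsection*{One irrotational layer, and surface tension}
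It is natural to ask whether Theorem~\ref{thm rigidity} remains true when only one of the two vorticities is nonzero, or when there is surface tension. We have not been able to decide either question. Both changes affect Section~\ref{sec algebra}: an irrotational layer need not be described by a function of one complex variable, and surface tension raises the order of the dynamic condition. The kinematic arguments do survive, and they give the following partial result. It assumes nothing about the upper fluid or the dynamic condition.

\begin{proposition}\label{prop lattice}
Suppose that the lower fluid satisfies \eqref{euler}, \eqref{kinematic} and \eqref{walls} with nonzero constant vorticity $\bom_1$, and that $\bu_1$ and $\eta$ are periodic with respect to a lattice $\Lambda\subset\R^2$. If $\eta$ is not invariant in any direction, then $\Lambda$ contains a nonzero vector parallel to $\bom_1$ and a nonzero vector orthogonal to $\bom_1$.
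\end{proposition}

\begin{proof}
We use the notation above with $\be_2$ replaced by $\bn_1$, so that $c=0$. By assumption $q\not\equiv0$. The function $f_1$ is invariant under the projection of $\Lambda$ to the $s$-axis, so it is periodic. If $k_1\neq0$, then Lemma~\ref{lem band} and Sard's theorem give uncountably many ordered trajectories, contrary to Lemma~\ref{lem periodic}. Hence $k_1=0$, and $\Psi_1=F(t)$ with $F$ non-constant.

If $f_1$ were constant, then $\psi_1$ would be a quadratic polynomial in $z$, and $\eta$ would be independent of $s$. So $f_1$ is also non-constant. The projections of $\Lambda$ to the $s$-axis and to the $t$-axis are therefore both discrete, and each of these projections has a nontrivial kernel.
\end{proof}

In particular, if $\Lambda$ has no rectangular sublattice, then a single layer with nonzero constant vorticity already rules out genuinely three-dimensional $\Lambda$-periodic waves. Some vorticity is needed for such conclusions: with surface tension and two irrotational layers, three-dimensional internal waves were constructed by Nilsson \cite{Nilsson}.

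\begin{thebibliography}{99}

\bibitem{CFWW} R.~M. Chen, L.~Fan, S.~Walsh, and M.~H. Wheeler, \emph{Rigidity of three-dimensional internal waves with constant vorticity}, J. Math. Fluid Mech., 25 (2023). Theorem and section numbers refer to arXiv:2208.06477v1.

\bibitem{Constantin} A.~Constantin, \emph{Two-dimensionality of gravity water flows of constant nonzero vorticity beneath a surface wave train}, Eur. J. Mech. B Fluids, 30 (2011), pp.~12--16.

\bibitem{CK} A.~Constantin and E.~Kartashova, \emph{Effect of non-zero constant vorticity on the nonlinear resonances of capillary water waves}, Europhys. Lett., 86 (2009), 29001.

\bibitem{CS} A.~Constantin and W.~Strauss, \emph{Exact steady periodic water waves with vorticity}, Comm. Pure Appl. Math., 57 (2004), pp.~481--527.

\bibitem{CV} A.~Constantin and E.~Varvaruca, \emph{Steady periodic water waves with constant vorticity: regularity and local bifurcation}, Arch. Ration. Mech. Anal., 199 (2011), pp.~33--67.

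\bibitem{CR} M.~G. Crandall and P.~H. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal., 8 (1971), pp.~321--340.

\bibitem{survey} S.~V. Haziot, V.~M. Hur, W.~A. Strauss, J.~F. Toland, E.~Wahl\'en, S.~Walsh, and M.~H. Wheeler, \emph{Traveling water waves---the ebb and flow of two centuries}, Quart. Appl. Math., 80 (2022), pp.~317--401.

\bibitem{LSW} E.~Lokharu, D.~S. Seth, and E.~Wahl\'en, \emph{An existence theory for small-amplitude doubly periodic water waves with vorticity}, Arch. Ration. Mech. Anal., 238 (2020), pp.~607--637.

\bibitem{Martin18} C.~I. Martin, \emph{Non-existence of time-dependent three-dimensional gravity water flows with constant non-zero vorticity}, Phys. Fluids, 30 (2018), 107102.

\bibitem{Martin23} C.~I. Martin, \emph{Liouville-type results for the time-dependent three-dimensional (inviscid and viscous) water wave problem with an interface}, J. Differential Equations, 362 (2023), pp.~88--105.

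\bibitem{MartinBeta} C.~I. Martin, \emph{Liouville-type results for time-dependent stratified water flows over variable bottom in the $\beta$-plane approximation}, arXiv:2310.06937.

\bibitem{Nilsson} D.~Nilsson, \emph{Three-dimensional internal gravity-capillary waves in finite depth}, Math. Methods Appl. Sci., 42 (2019), pp.~4113--4145.

\bibitem{Seth} D.~S. Seth, \emph{Internal doubly periodic gravity-capillary waves with vorticity}, arXiv:2302.14848.

\bibitem{SVW} D.~S. Seth, K.~Varholm, and E.~Wahl\'en, \emph{Symmetric doubly periodic gravity-capillary waves with small vorticity}, arXiv:2204.13093.

\bibitem{Wahlen09} E.~Wahl\'en, \emph{Steady water waves with a critical layer}, J. Differential Equations, 246 (2009), pp.~2468--2483.

\bibitem{Wahlen14} E.~Wahl\'en, \emph{Non-existence of three-dimensional travelling water waves with constant non-zero vorticity}, J. Fluid Mech., 746 (2014), R2.

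\end{thebibliography}

\end{document}
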